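\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\chr}{char}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\hol}[1]{\textup{(#1$^{\mathrm{hol}}$)}}
\newcommand{\tp}[1]{\textup{(#1$^{\mathrm{top}}$)}}

\title[One-forms without zeros and a product of two fourfolds]{One-forms without zeros \\ and a product of two fourfolds}
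\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corr\^ea, Koll\'ar, Schreieder and Wang determined the logical relations between six conditions on the one-forms of a compact K\"ahler manifold. We give a short proof of their theorem, including all counterexamples. The implications follow from the K\"ahler identities for harmonic bundles. The two difficult counterexamples come from one construction: for each prime $p$, a projective fourfold $X_p$ which has exact Aomoto complexes but does not fiber over the circle. By the K\"unneth formula and Farrell's fibering theorem, $X_2\times X_3$ is a counterexample to Kotschick's conjecture.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic one-form without zeros forces a compact K\"ahler manifold to fiber over the circle. Kotschick \cite{K} asked about the converse. It holds up to dimension three \cite{K,S,HS,P}, and it was disproved in general in \cite{SW,invisible}, building on \cite{CK}.

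The question is part of a comparison, carried out in \cite{CKSW}, of six conditions on a compact connected K\"ahler manifold $X$. For $\omega\in H^1(X,\C)$ and a local system $V$, the \emph{Aomoto complex} is
\begin{equation}\label{eq:Aomoto}
0\longrightarrow H^0(X,V)\xrightarrow{\ \omega\wedge\ }H^1(X,V)\xrightarrow{\ \omega\wedge\ }H^2(X,V)\xrightarrow{\ \omega\wedge\ }\cdots .
\end{equation}
Local systems have finite rank, and are complex unless another field is named. The conditions are the following.
\begin{enumerate}[leftmargin=4em]
\item[\hol1] Some morphism from $X$ to a nonzero abelian variety is smooth.
\item[\hol2] Some holomorphic one-form on $X$ vanishes nowhere.
\item[\hol3] Some holomorphic one-form $\omega$ makes \eqref{eq:Aomoto} exact for all semisimple $V$.
\item[\tp1] Some $C^\infty$ map from $X$ to a torus of positive dimension, or equivalently to $S^1$, is a submersion.
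\item[\tp2] Some closed real one-form on $X$ vanishes nowhere.
\item[\tp3] Some class $\omega\in H^1(X,\C)$ makes \eqref{eq:Aomoto} exact for all semisimple $V$.
\end{enumerate}
The purpose of this note is to give a simpler proof of the main result of \cite{CKSW}.

\begin{theorem}[{\cite[Theorem 1]{CKSW}}]\label{thm:main}
For compact K\"ahler manifolds,
\[
\hol1\Longrightarrow\hol2\Longrightarrow\tp1\Longleftrightarrow\tp2\Longrightarrow\tp3\Longleftrightarrow\hol3,
\]
and the converse of each of the three one-way implications is false.
\end{theorem}

Several steps are immediate. Pulling back a nonzero invariant form gives $\hol1\Rightarrow\hol2$ and $\tp1\Rightarrow\tp2$. Taking real parts gives $\hol2\Rightarrow\tp2$, and $\hol3\Rightarrow\tp3$ is trivial. For $\tp2\Rightarrow\tp1$, one perturbs the form until its periods are rational and integrates a multiple of it \cite{T}.

In \cite{CKSW}, the two remaining implications are deduced from the structure theorem for cohomology support loci \cite{Schnell} and the deformation theory of \cite{BW}. We need neither. Both implications follow from one perturbation lemma for harmonic bundles.

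An elementary example of Schreieder and Yang \cite{SY} separates \hol2 from \hol1; it is checked in Section~\ref{sec:end}. The other two converses are disproved by a single family of varieties.

\begin{theorem}\label{thm:fourfold}
For every prime $p$ there is a smooth complex projective fourfold $X_p$ with $b_1(X_p)=2$ and the following properties.
\begin{enumerate}[(i)]
\item The complex \eqref{eq:Aomoto} is exact for all semisimple $V$ and all nonzero $\omega\in H^1(X_p,\C)$.
\item Each closed real one-form on $X_p$ vanishes somewhere.
\end{enumerate}
The fivefold $X_p\times\bP^1$ has these properties as well.
\end{theorem}

\begin{theorem}\label{thm:product}
If $p\neq q$ are primes, then $X_p\times X_q$ is a $C^\infty$ fiber bundle over $S^1$, while each holomorphic one-form on it vanishes somewhere.
\end{theorem}

The idea is that the obstruction to fibering $X_p$ over the circle is seen by local systems in characteristic $p$, and in no other characteristic. It is therefore invisible over $\C$. It also disappears on $X_p\times X_q$, because no field has two characteristics. The zeros of holomorphic one-forms, on the other hand, persist in products.

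\begin{remark}
The last sentence of Theorem~\ref{thm:fourfold} recovers \cite[Theorem~3]{CKSW}. By \cite{HS,P}, there is no such example of dimension less than four. As in \cite{SW,CKSW}, we blow up a rational cohomology torus of Debarre--Jiang--Lahoz \cite{DJL}, and the use of characteristic $2$ to rule out a fibration is due to \cite{SW}. Our verification consists of the computation in Lemma~\ref{lem:surface} and the blow-up formula. It replaces the decomposition theorem and the analysis of constructible sheaves on infinite covers in \cite{CKSW}.

The earlier counterexamples to Kotschick's conjecture \cite{SW,invisible} need a separate construction. It starts from the integral homology fiber bundles of \cite{CK}, which are built from singularities such as $x^2+y^3$, and then globalizes them. Theorem~\ref{thm:product} makes this construction unnecessary, although our coprime orders play the role of the coprime exponents in \cite{CK}. As in \cite[Proposition~3.4]{SW}, the fibration is finally supplied by Farrell's theorem. The price is dimension eight, against five in \cite{invisible}.
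\end{remark}

Section~\ref{sec:twisted} proves the implications, Section~\ref{sec:fibering} gives a criterion for a product to fiber over the circle, and Section~\ref{sec:examples} contains the examples. Apart from textbook material, we rely on two classical inputs, stated as Theorems~\ref{thm:CS} and~\ref{thm:Farrell}. No result of \cite{CK,SW,invisible,CKSW} is used.

\section{Twisted cohomology}\label{sec:twisted}

We begin with the standard obstruction to fibering over the circle; compare \cite[Theorem~A.1]{HS} and \cite[Proposition~3.1]{SY}. For a field $k$ and $\lambda\in k^*$, let $k_\lambda$ be the rank-one local system on $S^1$ with monodromy $\lambda$.

\begin{lemma}\label{lem:Wang}
Let $f\colon X\to S^1$ be a submersion from a closed manifold, and let $V$ be a $k$-local system on $X$. Then $H^*(X,V\otimes f^*k_\lambda)=0$ for all but finitely many $\lambda$.
\end{lemma}

\begin{proof}
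The map $f$ is a fiber bundle with compact fiber $\Phi$. Let $T$ be the monodromy operator on the finite-dimensional space $H^*(\Phi,V)$. By the Wang sequence, the cohomology in question vanishes as soon as $\lambda T-1$ is invertible.
\end{proof}

Now let $X$ be compact K\"ahler. View a complex local system $V$ as a bundle with a flat connection $D$, and let $A$ be the space of smooth $V$-valued forms. Given a Hermitian metric on $V$, write $D=\nabla+\Theta$, where $\nabla$ is unitary and $\Theta$ is a one-form with values in the self-adjoint endomorphisms. Then $D=D'+D''$, with
\[
D'=\nabla^{1,0}+\Theta^{0,1},\qquad D''=\nabla^{0,1}+\Theta^{1,0}.
\]
The metric is called \emph{harmonic} if $(D'')^2=0$.

\begin{theorem}[Corlette \cite{Corlette}, Simpson {\cite[\S\S1--2]{Simpson}}]\label{thm:CS}
A semisimple local system on a compact K\"ahler manifold has a harmonic metric. For any harmonic metric, $D'$ anticommutes with $D'$, $D''$ and $(D'')^*$, and the Laplacians satisfy $\Delta_D=2\Delta_{D'}=2\Delta_{D''}$.
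\end{theorem}

In particular, the cohomology of $A$ with respect to each of $D$, $D'$, $D''$ is represented by the same space $\cH$ of harmonic forms.

The next lemma is a variant of the $\partial\bar\partial$-arguments of \cite{DGMS,GL,Simpson}. For $\delta=D$ it also follows from \cite{BW}. We prove it directly.

\begin{lemma}\label{lem:perturb}
Let $V$ carry a harmonic metric, let $\alpha$ be a harmonic complex one-form on $X$, and let $\delta$ be either $D$ or $D''$. For all sufficiently small $t\neq0$, the complex $(A,\delta+t\alpha)$ is exact if and only if the Aomoto complex $(H^*(X,V),\alpha)$ is exact.
\end{lemma}

\begin{proof}
Since $\partial\alpha=\bar\partial\alpha=0$, multiplication by $\alpha$ anticommutes with $D'$ and $D''$. So $\delta_t\coloneqq\delta+t\alpha$ has square zero and anticommutes with $D'$. We obtain subcomplexes
\[
I\coloneqq\im D'\ \subset\ Z\coloneqq\ker D'\ \subset\ A
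\]
of $(A,\delta_t)$, and $D'$ identifies $A/Z$ with a shift of $I$.

Hodge theory gives $Z/I\cong\cH\cong H^*(X,V)$. For $u\in\cH$, the form $\delta_tu=t\alpha\wedge u$ is killed by $D'$ and by $D$. Its classes in $Z/I$ and in $H^*(X,V)$ are both given by its harmonic part. Thus $Z/I$ is the Aomoto complex of $t\alpha$, and it suffices to show that $I$ is exact for small $t$.

Let $G$ be the Green operator of $\Delta_{D''}$ and put $\sigma=(D'')^*G$. This operator anticommutes with $D'$, so it preserves $I$. We have $\delta=D''$ on $I$, and $I\perp\cH$. Hence
\[
\delta_t\sigma+\sigma\delta_t=1+tB\quad\text{on }I,\qquad\text{where } B\coloneqq\alpha\sigma+\sigma\alpha .
\]
The operator $B$ on $A$ commutes with $D'$ and raises Sobolev regularity by one. For small $t$, the operator $1+tB$ is bijective on $L^2$-forms. It is then bijective on $A$, because an $L^2$-solution of $u=v-tBu$ is smooth if $v$ is. Its inverse commutes with $D'$, so $1+tB$ is bijective on $I$. The complex $I$ therefore has a null-homotopic automorphism, and so it is exact.
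\end{proof}

For a closed one-form $\alpha$, let $L_\alpha$ be the rank-one local system defined by the connection $d+\alpha$. Up to isomorphism it depends only on the class of $\alpha$, and $H^*(X,V\otimes L_\alpha)$ is the cohomology of $(A,D+\alpha)$.

The proof below uses two familiar devices: the passage between $\omega+\bar\omega$ and $\omega$ through Higgs fields (cf.~\cite{Arapura}), and the restriction of a jump locus to a one-parameter subgroup (cf.~\cite{DPS}).

\begin{proposition}\label{prop:implications}
Each of \tp1 and \tp3 implies \hol3.
\end{proposition}

\begin{proof}
Let $\gamma_1,\dots,\gamma_n$ be a basis of $H_1(X,\Z)$ modulo torsion. Choose a real harmonic one-form $\beta$ whose periods over the $\gamma_j$ are linearly independent over $\Q$, and write $\beta=\omega+\bar\omega$ with $\omega$ holomorphic. We show that $\omega$ makes \eqref{eq:Aomoto} exact for every semisimple $V$. Fix such a $V$ and a harmonic metric on it.

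Under either hypothesis, there is a closed one-form $\alpha_0$ with $H^*(X,V\otimes L_{\alpha_0})=0$. For \tp1 this is Lemma~\ref{lem:Wang}, and for \tp3 it is Lemma~\ref{lem:perturb} with $\delta=D$.

The monodromy of $L_\alpha$ is the point $z(\alpha)=\bigl(\exp(-\int_{\gamma_j}\alpha)\bigr)_j$ of $(\C^*)^n$. A triangulation of $X$ computes $H^*(X,V\otimes L_\alpha)$ by a finite complex of matrices whose entries are Laurent polynomials in $z(\alpha)$. Exactness of this complex is a Zariski open condition, and it holds at $z(\alpha_0)$. So there is a nonzero Laurent polynomial $P$ such that
\[
P(z(\alpha))\neq0\quad\Longrightarrow\quad H^*(X,V\otimes L_\alpha)=0 .
\]
By the choice of $\beta$, distinct monomials of $P$ give distinct exponential functions of $t$ when evaluated at $z(t\beta)$. Hence $P(z(t\beta))$ is an entire function of $t$ which is not identically zero. It follows that $(A,D+t\beta)$ is exact for all small real $t\neq0$.

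For real $t$, passing from $D$ to $D+t\beta$ keeps $\nabla$ and adds $t\beta$ to $\Theta$. It thus replaces $D''$ by $D''+t\omega$, which again has square zero. So our metric is also harmonic for $D+t\beta$, and $\Delta_{D+t\beta}=2\Delta_{D''+t\omega}$ by Theorem~\ref{thm:CS}. Therefore $(A,D''+t\omega)$ is exact for all small real $t\neq0$. Lemma~\ref{lem:perturb} with $\delta=D''$ and $\alpha=\omega$ finishes the proof.
\end{proof}

\section{A fibering criterion for products}\label{sec:fibering}

We use Farrell's fibering theorem in the following form.

\begin{theorem}[Farrell, Wall]\label{thm:Farrell}
Let $M$ be a closed connected smooth manifold of dimension at least $6$, with universal cover $\widetilde M$ and free abelian fundamental group $\pi$. Let $K\subset\pi$ be a subgroup with $\pi/K\cong\Z$. If $H_*(\widetilde M,\Z)$ is a finitely generated $\Z[K]$-module, then $M$ is a $C^\infty$ fiber bundle over $S^1$.
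\end{theorem}

In detail, $\Z[K]$ is Noetherian and $\widetilde K_0(\Z[K])=0$. So the hypothesis implies that the infinite cyclic cover $\widetilde M/K$ has the homotopy type of a finite complex \cite[Theorems~B and~F]{Wall}. Then \cite[Theorem~6.4]{Farrell} applies, and its obstruction groups vanish for free abelian groups by \cite{BHS}.

The proof of the next result follows the pattern of the finiteness criterion of Dwyer and Fried \cite{DF}, with all residue characteristics taken into account.

\begin{proposition}\label{prop:criterion}
Let $M_1,M_2$ be closed connected smooth manifolds with nontrivial free abelian fundamental groups and $\dim M_1+\dim M_2\geq6$. Suppose that for each field $k$ there is an $i\in\{1,2\}$ such that $H^*(M_i,L)=0$ for all nontrivial rank-one $k$-local systems $L$ on $M_i$. Then $M=M_1\times M_2$ is a $C^\infty$ fiber bundle over $S^1$.
\end{proposition}

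\begin{proof}
Let $\pi=\pi_1(M)$ and $R=\Z[\pi]$. Choose bases of $\pi_1(M_1)$ and $\pi_1(M_2)$, with first elements $a$ and $b$, and put
\[
g=(a-1)(b-1)\in R .
\]
A triangulation of $M$ gives a bounded complex $C_\bullet$ of finitely generated free $R$-modules with homology $H_*(\widetilde M,\Z)$.

Let $k$ be a residue field of $R[1/g]$. The character $\pi\to k^*$ defines a local system $L_1\boxtimes L_2$ on $M$. Both factors are nontrivial, because $a\neq1$ and $b\neq1$ in $k$. The dual of $C_\bullet\otimes_Rk$ has cohomology
\[
H^*(M,L_1\boxtimes L_2)=H^*(M_1,L_1)\otimes H^*(M_2,L_2)=0,
\]
so $C_\bullet\otimes_Rk$ is exact. It follows that $C_\bullet[1/g]$ is exact. Indeed, its lowest nonzero homology module would commute with $\otimes\,k$, and would stay nonzero for some $k$ by Nakayama's lemma. Hence $H_*(\widetilde M,\Z)$ is a finitely generated $R/(g^m)$-module for some $m\geq1$.

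Let $K\subset\pi$ be generated by $c=a^{-1}b$ and the basis elements other than $a$ and $b$. Then $R=\Z[K][a^{\pm1}]$ and $g=(a-1)(ca-1)$. As a polynomial in $a$, the element $g^m$ has invertible leading and constant coefficients. So $R/(g^m)$ is a finitely generated $\Z[K]$-module, and Theorem~\ref{thm:Farrell} applies.
\end{proof}

\section{The examples}\label{sec:examples}

Fix a prime $p$ and elliptic curves $E$ and $F$. A local system on $E$ and its pullback to a variety over $E$ are denoted by the same letter.

\subsection{A surface with fibers of multiplicity \texorpdfstring{$p$}{p}}
Let $\cM$ be a line bundle of degree one on $E$, and let $s$ be a section of $\cM^{p}$ with simple zeros. Let $\cN$ be a line bundle of order $p$ on $F$, and fix a trivialization of $\cN^p$. Inside the total spaces of these bundles, consider the cyclic covers
\[
F'=\{v^p=1\}\subset\cN,\qquad C=\{w^p=s\}\subset\cM,\qquad S=\{u^p=1\boxtimes s\}\subset\cN\boxtimes\cM
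\]
of $F$, $E$ and $F\times E$, respectively. The curve $F'$ is elliptic, and $\mu_p$ acts on it by translations. The curve $C$ is smooth, with Euler characteristic $\chi(C)=-p(p-1)\neq0$. The map $(v,w)\mapsto v\otimes w$ identifies $S$ with the quotient of $F'\times C$ by the free action $\zeta(v,w)=(\zeta v,\zeta^{-1}w)$ of $\mu_p$. So $S$ is a smooth projective surface. For $p=2$ it is the surface of \cite[Example~1.11]{DJL}.

\begin{lemma}\label{lem:surface}
Let $k$ be a field and $L$ a rank-one $k$-local system on $E$.
\begin{enumerate}[(i)]
\item If $\chr k\neq p$, then $H^*(S,L)\cong H^*(F',k)\otimes H^*(E,L)$ as $H^*(E,k)$-modules.
\item If $\chr k=p$, then $H^*(S,L)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p$ is invertible in $k$, then the cohomology of a quotient by $\mu_p$ is the invariant part of the cohomology. Translations act trivially on $H^*(F',k)$, so
\[
H^*(S,L)=\bigl(H^*(F',k)\otimes H^*(C,L)\bigr)^{\mu_p}=H^*(F',k)\otimes H^*(E,L).
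\]

If $\chr k=p$, then the regular representation $k[\mu_p]\cong k[x]/(x-1)^p$ is an iterated extension of trivial representations. The direct image of $L$ under the \'etale cover $F'\times C\to S$ is thus an iterated extension of copies of $L$. If $H^*(S,L)$ were zero, then $H^*(F',k)\otimes H^*(C,L)$ would be zero too. But $H^*(C,L)$ has Euler characteristic $\chi(C)\neq0$.
\end{proof}

\subsection{Construction of the fourfolds}
Write $\cN=\mathcal A_1\otimes\mathcal A_2^{-1}$, with $\mathcal A_1,\mathcal A_2$ of degree two. The two pencils $|\mathcal A_i|$ define a map $F\to\bP^1\times\bP^1$. It is an embedding, since a subscheme of length two contracted by it would belong to both pencils, whereas $\mathcal A_1\not\cong\mathcal A_2$. The bundle $\cO(1,-1)$ restricts to $\cN$ on $F$. Hence $S$ lies in the total space of $\cO(1,-1)\boxtimes\cM$, and so in the $\bP^1$-bundle
\[
Y\coloneqq\bP\bigl(\cO\oplus(\cO(1,-1)\boxtimes\cM)\bigr)\longrightarrow\bP^1\times\bP^1\times E .
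\]
We define
\[
X_p\coloneqq\Bl_SY .
\]
This is a smooth projective fourfold. Projective bundles and smooth blow-ups do not change the fundamental group, so the projection to $E$ identifies $\pi_1(X_p)$ with $\pi_1(E)\cong\Z^2$. In particular $b_1(X_p)=2$, and every local system on $X_p$ comes from $E$.

\subsection{Cohomology of rank-one local systems}

\begin{proposition}\label{prop:cohomology}
Let $k$ be a field and $L$ a rank-one $k$-local system on $X_p$.
\begin{enumerate}[(i)]
\item If $\chr k\neq p$ and $L$ is nontrivial, then $H^*(X_p,L)=0$.
\item If $\chr k\neq p$, then $H^*(X_p,k)$ is a free $H^*(E,k)$-module.
\item If $\chr k=p$, then $H^*(X_p,L)\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The blow-up formula is a short exact sequence of $H^*(E,k)$-modules
\[
0\longrightarrow H^*(Y,L)\longrightarrow H^*(X_p,L)\longrightarrow H^{*-2}(S,L)\longrightarrow0 .
\]
Its usual proof is valid for local coefficients. Namely, let $Q\to S$ be the exceptional $\bP^1$-bundle. The pullback $H^*(Y,L)\to H^*(X_p,L)$ is injective by Poincar\'e duality, as the blow-down has degree one. The pullback $H^*(S,L)\to H^*(Q,L)$ is injective with cokernel $H^{*-2}(S,L)$, by Leray--Hirsch. The two cokernels agree, since $H^*(Y,S;L)\cong H^*(X_p,Q;L)$.

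Item (iii) now follows from Lemma~\ref{lem:surface}(ii). If $\chr k\neq p$, then both outer terms of the sequence are direct sums of shifted copies of $H^*(E,L)$. This holds for $Y$ by Leray--Hirsch, and for $S$ by Lemma~\ref{lem:surface}(i). Taking $L=k$ gives (ii). For nontrivial $L$, the K\"unneth formula for $E=S^1\times S^1$ shows that $H^*(E,L)=0$, which gives (i).
\end{proof}

\subsection{Proofs of the theorems}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:fourfold}]
Let $X$ be $X_p$ or $X_p\times\bP^1$. Then $\pi_1(X)=\pi_1(E)$, and Proposition~\ref{prop:cohomology} holds for $X$ by the K\"unneth formula.

Since $\pi_1(X)$ is abelian, a semisimple local system is a sum of local systems of rank one. The nontrivial summands have no cohomology. The cohomology of a trivial summand is free over the exterior algebra $H^*(E,\C)$, on which multiplication by any nonzero $\omega\in H^1(E,\C)=H^1(X,\C)$ is exact. This proves (i).

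If (ii) failed, there would be a submersion $X\to S^1$. Apply Lemma~\ref{lem:Wang} to the constant local system over an infinite field of characteristic $p$. It yields a rank-one local system without cohomology, contrary to Proposition~\ref{prop:cohomology}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
The characteristic of a field differs from $p$ or from $q$. So $X_p\times X_q$ fibers over $S^1$ by Propositions~\ref{prop:cohomology}(i) and~\ref{prop:criterion}.

A holomorphic one-form on the product is $\mathrm{pr}_1^*\omega_1+\mathrm{pr}_2^*\omega_2$, with $\omega_1$ and $\omega_2$ holomorphic on the factors. By Theorem~\ref{thm:fourfold}(ii), the real part of $\omega_i$ vanishes at some point $x_i$, and hence so does $\omega_i$. The sum then vanishes at $(x_1,x_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications follow from the discussion after the statement and from Proposition~\ref{prop:implications}. The fourfold $X_2$ satisfies \tp3 but not \tp2. The product $X_2\times X_3$ satisfies \tp1 but not \hol2.

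It remains to check the example of \cite{SY}. Let $E_1,E_2$ be non-isogenous elliptic curves with invariant forms $dz_1,dz_2$. Let $X$ be the blow-up of $E_1\times E_2\times\bP^1$ along the union $\Gamma$ of the disjoint curves $E_1\times\{0\}\times\{0\}$ and $\{0\}\times E_2\times\{\infty\}$. A point of the exceptional divisor is a normal line $\ell$ at some $x\in\Gamma$. At that point, the differential of the blow-down has image $T_x\Gamma+\ell$.

The form $dz_1+dz_2$ has no zeros on the product, and it is nonzero on every $T_x\Gamma$. Its pullback to $X$ therefore has no zeros, and \hol2 holds. In contrast, each $dz_i$ kills both $T_x\Gamma$ along one of the two curves and the direction of $\bP^1$. So each $dz_i$ acquires a zero on $X$.

A smooth morphism from $X$ to a nonzero abelian variety is surjective. Up to translation, it factors through a surjective homomorphism from the Albanese variety $E_1\times E_2$. The identity component of the kernel is $0$, $E_1$ or $E_2$, since the curves are not isogenous. Hence $dz_1$ or $dz_2$ is the pullback of a nonzero invariant form under a submersion, and has no zeros on $X$. This contradiction shows that \hol1 fails.
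\end{proof}

\end{document}
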